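\documentclass[11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newtheorem{nota}{Notation}
\newtheorem{example}{Example}
\theoremstyle{definition}
\newtheorem{defi}{Definition}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\End}{\operatorname{End}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\pa}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Non-reductive algebraic monoids and cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study normal algebraic monoids whose unit group is an arbitrary
connected linear algebraic group, in any characteristic. We prove that
Renner's extension principle holds for such a monoid if and only if
each boundary divisor is the closure of the orbit of an idempotent,
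and we classify these monoids by polyhedral cones subject to a
finiteness condition. We then show that the cone of a reductive monoid
satisfies this condition for every unipotent extension of the unit
group if and only if it has dimension at most one. The obstruction
comes from Hilbert's fourteenth problem.
\end{abstract}

\maketitle

\section{Introduction}

We work over an algebraically closed field $k$, of any characteristic.
By an {\em algebraic monoid} we mean an irreducible variety $S$ with a
monoid structure whose multiplication is a morphism. The units of $S$
form a connected algebraic group $G$, open in $S$ (\cite{Ri1}). We
assume that $G$ is linear, so that $S$ is affine (\cite{Ri2}).

When $G$ is reductive, the normal monoids were classified by Renner,
Vinberg and Rittatore (\cite{Re1}, \cite{Vi}, \cite{Ri1}). The result
has two parts. The first is the {\em extension principle}: a
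homomorphism defined on $G$ extends to $S$ as soon as it extends to the
closure $\overline T$ of a maximal torus. It implies that $S$ is
determined by the cone of $\overline T$. The second is {\em existence}:
every strictly convex polyhedral cone stable under the Weyl group
occurs. Outside the reductive case there are classifications of regular
monoids (\cite{Re2}), of solvable monoids with one-dimensional
unipotent radical (\cite{Za}), and of embeddings which are spherical
under a Levi subgroup (\cite{Pe}).

We examine both parts for arbitrary $G$. Say that $S$ is {\em regular
in codimension one} if each irreducible component of $S\setminus G$ is
the closure of an orbit $GeG$, with $e$ idempotent. There are strict
inclusions
\[
\{\mbox{\small reductive monoids}\}\subset
\{\mbox{\small regular monoids}\}\subset
\{\mbox{\small monoids regular in codim.\ one}\}\ .
\]
The last class also contains the path algebras of all quivers without
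oriented cycles. Its members may have infinitely many orbits, so the
theory of spherical varieties does not apply to them.

We prove that a normal monoid satisfies the extension principle if and
only if it is regular in codimension one, and if and only if its
modules are closed under extensions (Theorem \ref{teo:extension}).
These monoids correspond bijectively to the cones $\sigma$ for which an
explicit subalgebra $A(G,\sigma)$ of $k[G]$ is finitely generated
(Theorem \ref{teo:classification}).

Existence behaves very differently. Fix a reductive group $L$ and a
cone $\sigma$. If $\dim\sigma\leq 1$, the monoid exists for every group
$G$ with reductive quotient $L$. In {\em every} other case we construct
such a group for which it does not exist (Theorem
\ref{teo:existence}). This happens already for the cone of the monoid
of $2\times2$ matrices. The proof rests on the following observation:
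the functions on $Se$, for an idempotent $e$, are invariants of a
unipotent subgroup of $G$. A local structure theorem reduces the
question to faces of dimension two. These are of two kinds, and for
each kind we exhibit a Nagata counterexample to Hilbert's fourteenth
problem inside a ring of invariants.

Two things are not done here. We do not classify the monoids which fail
to be regular in codimension one; cones cannot do this (Corollary
\ref{cor:reductive}). Nor do we decide existence for each individual
pair $(G,\sigma)$; the answer is not determined by the weights of $G$
(Corollary \ref{cor:hilbert}).

\section{Algebraic monoids and cones}

\begin{nota}
In what follows $G$ is a connected linear algebraic group with
unipotent radical $R$, and $L=G/R$. We fix a maximal torus $T\subset G$
and identify it with its image in $L$. We write $W$ for the Weyl group,
$\Xi(T)$ for the characters of $T$, and $\Xi_*(T)$ for its one parameter
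subgroups. Subgroups are taken with their reduced structure.

Modules are rational and finite dimensional. The span of the matrix
coefficients of a $G$-module $V$ is denoted by $c(V)\subset k[G]$. For
$\mu\in\Xi(T)$, we let $V_\mu$ be the simple $L$-module with extremal
weight $\mu$. Its weights lie in the convex hull of $W\mu$.
\end{nota}

\begin{defi}
A {\em $W$-cone} is a strictly convex, $W$-stable polyhedral cone
$\sigma\subset\Xi_*(T)\otimes\Q$. Its {\em generators} are the primitive
elements of $\Xi_*(T)$ on its extremal rays. The dual cone is denoted
by $\sigma^\vee$.
\end{defi}

Let $S$ be a monoid with unit group $G$. A $G$-module $V$ extends to
$S$ if and only if $c(V)\subset k[S]$. Moreover $S$ is a closed
submonoid of $\End(V)$ for some $V$ (\cite[thm. 3.15]{Pu}). For
$\gamma\in\Xi_*(T)$, the limit
\[
e_\gamma=\lim_{t\to0}\gamma(t)
\]
exists in $S$ exactly when the weights of this $V$ are non-negative on
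$\gamma$. These $\gamma$ are therefore the lattice points of a $W$-cone
$\sigma(S)$, the {\em cone of $S$}.

The idempotents of the toric variety $\overline T$ are the finitely
many elements $e_\gamma$, and each idempotent of $S$ is conjugate to
one of them (\cite[cor. 6.10]{Pu}). We shall also use that an affine
$(G\times G)$-variety containing $G$ as a dense open orbit is a monoid
with unit group $G$ (\cite[prop. 1]{Ri1}).

\begin{defi}
Let $\sigma$ be a $W$-cone. We define $A(G,\sigma)\subset k[G]$ as the
sum of the spaces $c(V)$, over all $G$-modules $V$ whose weights lie in
$\sigma^\vee$.
\end{defi}

This is a $(G\times G)$-stable subalgebra, and $k[S]\subset
A(G,\sigma(S))$ for every monoid $S$. For reductive groups it is
Donkin's truncation of $k[G]$, which Doty related to monoids in
\cite{Do}.

For $\gamma\in\Xi_*(T)$ and $f\in k[G]$, let $v_\gamma(f)$ be the order
at $t=0$ of
\[
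f(a\gamma(t)b)\in k[G\times G][t,t^{-1}]\ .
\]
This defines a $(G\times G)$-invariant valuation of $k(G)$, and
$v_{w\gamma}=v_\gamma$ for $w\in W$.

\begin{lem}\label{lem:basic}
Let $\sigma$ be a $W$-cone.

{\em i)} A function $f\in k[G]$ lies in $A(G,\sigma)$ if and only if
$v_\gamma(f)\geq0$ for every generator $\gamma$ of $\sigma$.

{\em ii)} There is a character $\chi$ of $G$ which is positive on
$\sigma\setminus\{0\}$. For any such $\chi$ we have
$A(G,\sigma)[1/\chi]=k[G]$.

{\em iii)} Let $\varphi:G\to G'$ be a homomorphism which maps $T$ into a
maximal torus $T'$, and $\sigma$ into a $W'$-cone $\sigma'$. Then
$\varphi^*A(G',\sigma')\subset A(G,\sigma)$.
\end{lem}

\begin{proof}
If the weights of $V$ lie in $\sigma^\vee$ and $\gamma\in\sigma$, then
$\gamma(t)$ acts on $V$ by a matrix polynomial in $t$. Hence
$v_\gamma\geq0$ on $c(V)$. Conversely, let $V$ be the span of the right
translates $b\cdot f$ of $f$. We have $f\in c(V)$, since
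$f(g)=(g\cdot f)(1)$. As
$(\gamma(t)b\cdot f)(a)=f(a\gamma(t)b)$, the inequality
$v_\gamma(f)\geq0$ says that the weights of $V$ are non-negative on
$\gamma$. This proves i).

Take a character of $T$ positive on $\sigma\setminus\{0\}$ and add up
its $W$-conjugates. A positive multiple of the sum extends to $L$, and
gives $\chi$. The equality in ii) follows from i), because
$v_\gamma(\chi)=\pa\chi\gamma$. Part iii) is clear from the definition.
\end{proof}

\begin{prop}\label{prop:spec}
If $A(G,\sigma)$ is finitely generated, then
$S(G,\sigma)=\operatorname{Spec}A(G,\sigma)$ is a normal monoid with
unit group $G$ and cone $\sigma$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:basic}, $S(G,\sigma)$ is a normal affine
$(G\times G)$-variety containing $G$ as a dense open orbit. So it is a
monoid with unit group $G$, and its cone contains $\sigma$. If
$\gamma\notin\sigma$, choose $\mu\in\sigma^\vee\cap\Xi(T)$ with
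$\pa\mu\gamma<0$. The module $V_\mu$ extends to $S(G,\sigma)$, so
$\gamma$ has no limit there.
\end{proof}

\section{Classification of monoids regular in codimension one}

A monoid is {\em regular} if it is the union of the orbits $GeG$ of its
idempotents. We require this only at the generic points of the
boundary.

\begin{defi}
A monoid $S$ is {\em regular in codimension one} if every irreducible
component of $S\setminus G$ has the form $\overline{GeG}$, with $e$
idempotent.
\end{defi}

\begin{example}\label{ex:reductive}
Only finitely many orbits contain an idempotent, so regular monoids are
regular in codimension one. Reductive monoids are regular
(\cite[lemma 3]{Ri1}).
\end{example}

\begin{example}
Let $\Lambda$ be a finite dimensional algebra, with radical $J$, such
that $e\Lambda e=ke$ for each primitive idempotent $e$. Any quotient of
the path algebra of a quiver without oriented cycles has this property.
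The components of the set of non-units of $\Lambda$ are the zero sets
of the determinants of the simple factors of $\Lambda/J$. Up to units on
both sides, a general point of a component is congruent to $1-e$ modulo
$J$, with $e$ primitive. Row and column operations bring it to the form
$1-e+c$, where $c\in eJe=0$. So the multiplicative monoid of $\Lambda$
is regular in codimension one. It is not regular unless $J=0$.

On the other hand, the boundary of the monoid
$k[\varepsilon]/(\varepsilon^2)$ is a line whose only idempotent is $0$.
\end{example}

\begin{teo}\label{teo:extension}
Let $S$ be a normal monoid with unit group $G$ and cone $\sigma$. The
following conditions are equivalent:

{\em i)} $S$ is regular in codimension one.

{\em ii)} $k[S]=A(G,\sigma)$.

{\em iii)} A homomorphism from $G$ to the unit group of an affine
monoid $S'$ extends to a morphism $S\to S'$ whenever its restriction to
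$T$ extends to a morphism $\overline T\to S'$.

{\em iv)} If $0\to V'\to V\to V''\to0$ is an exact sequence of
$G$-modules, and $V'$ and $V''$ extend to $S$, then $V$ extends to $S$.
\end{teo}

\begin{proof}
i) $\Rightarrow$ ii). Suppose that $f\in A(G,\sigma)$ has a pole along
a boundary divisor $\overline{Ge_\gamma G}$. Then $1/f$ is regular and
vanishes at $ae_\gamma b$, for general $a,b\in G$. This is impossible,
since $f(a\gamma(t)b)$ is a polynomial in $t$. By normality,
$f\in k[S]$.

ii) $\Rightarrow$ i). Let $\chi$ be as in Lemma \ref{lem:basic}, so
that $S\setminus G$ is the zero set of $\chi$. For each generator
$\gamma$ of $\sigma$, the irreducible set
$D_\gamma=\overline{Ge_\gamma G}$ lies in $S\setminus G$. Suppose that a
component $D$ of $S\setminus G$ is none of the $D_\gamma$. Choose
$h\in k[S]$ vanishing on every $D_\gamma$ but not on $D$. Then
$v_\gamma(h)>0$ for all generators, so
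$h^n/\chi\in A(G,\sigma)=k[S]$ for large $n$. Thus $h$ vanishes on $D$,
a contradiction.

ii) $\Rightarrow$ iii). Embed $S'$ as a closed submonoid of $\End(V)$.
By hypothesis every $\gamma\in\sigma\cap\Xi_*(T)$ has a limit in
$\End(V)$. So the weights of the $G$-module $V$ lie in $\sigma^\vee$,
and $c(V)\subset k[S]$.

iii) $\Rightarrow$ iv). The sequence splits over $T$, so we may apply
iii) to $S'=\End(V)$.

iv) $\Rightarrow$ ii). By induction on the length, it is enough to
extend to $S$ the simple $G$-modules with weights in $\sigma^\vee$.
These are $L$-modules, so we must show that $A(L,\sigma)\subset k[S]$.

Embed $S$ as a closed submonoid of $\End(V)$, and let $V_0$ be the
direct sum of the composition factors of $V$. An element of $G$ acting
trivially on $V_0$ is unipotent, so $L\to\GL(V_0)$ has finite kernel.
Let $B$ be the integral closure in $k(L)$ of the algebra generated by
$c(V_0)$. It is a finitely generated, $(L\times L)$-stable subalgebra
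of $k[L]$, and $B[1/\det_{V_0}]=k[L]$. Thus $\operatorname{Spec}B$ is a
normal monoid with unit group $L$. Its cone is $\sigma$, because $V$
and $V_0$ have the same weights. By Example \ref{ex:reductive} and the
implication i) $\Rightarrow$ ii), we have $B=A(L,\sigma)$. Finally,
$c(V_0)\subset k[S]$ and $S$ is normal, so $B\subset k[S]$.
\end{proof}

\begin{defi}
A $W$-cone $\sigma$ is {\em realizable} for $G$ if the algebra
$A(G,\sigma)$ is finitely generated.
\end{defi}

In the next statement, isomorphisms of monoids are required to be the
identity on $G$.

\begin{teo}\label{teo:classification}
The map $S\mapsto\sigma(S)$ is a bijection from the isomorphism classes
of normal monoids with unit group $G$ which are regular in codimension
one, onto the realizable $W$-cones. A homomorphism $\varphi:G\to G'$
with $\varphi(T)\subset T'$ extends to a morphism
$S(G,\sigma)\to S(G',\sigma')$ if and only if it maps $\sigma$ into
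$\sigma'$.
\end{teo}

\begin{proof}
By Proposition \ref{prop:spec} and Theorem \ref{teo:extension}, the
inverse map is $\sigma\mapsto S(G,\sigma)$. The condition on $\varphi$
is necessary because morphisms preserve limits. It is sufficient by
Lemma \ref{lem:basic} iii).
\end{proof}

For a reductive group every $W$-cone is realizable
(\cite[thm. 4]{Ri1}, \cite[thm. 5.4]{Re3}), and Theorem
\ref{teo:classification} is the classification of normal reductive
monoids.

\section{The existence problem}

We use repeatedly that finite generation passes to quotients, to
localizations at one element, and to invariants under a reductive
group, connected or not.

\begin{nota}
Let $k^*$ act on a connected linear algebraic group $H$ through
$\gamma$, the action being written as conjugation. We denote by
$P_H(\gamma)$ the subgroup of those $h$ for which
$\gamma(t)h\gamma(t)^{-1}$ has a limit as $t\to0$, by $U_H(\gamma)$ the
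subgroup where this limit is $1$, and by $Z_H(\gamma)$ the fixed
subgroup. Then $P_H(\gamma)=U_H(\gamma)\rtimes Z_H(\gamma)$, and the
multiplication map
\[
U_H(\gamma)\times Z_H(\gamma)\times U_H(-\gamma)\longrightarrow H
\]
is an open immersion. We call its image the {\em big cell}. The big cell
is all of $H$ if $H$ is solvable, and an equivariant surjective
homomorphism is surjective on each of the three factors
(\cite[\S2.1]{CGP}).
\end{nota}

\subsection{Local structure}\label{sub:local}

Let $\tau$ be a non-zero face of a $W$-cone $\sigma$, and let $\nu$ be
the sum of the generators of $\tau$. An element of $W$ stabilizes $\tau$
if and only if it fixes $\nu$. So the stabilizer $W_\tau$ of $\tau$ is
the Weyl group of $L_\tau=Z_L(\nu)$. We need two remarks.

\begin{itemize}
\item[(A)] A root of $L$ which is positive on $\nu$ is non-negative on
$\tau$. Otherwise it would vanish at a point of the relative interior
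of $\tau$. Its reflection would then stabilize $\tau$, and hence fix
$\nu$.

\item[(B)] If $\mu\in\Xi(T)$ is fixed by $W_\tau$, the line of weight
$\mu$ is a direct summand of the $L_\tau$-module $V_\mu$. Indeed, $\mu$
is orthogonal to the roots of $L_\tau$, for a $W$-invariant scalar
product. Any other character congruent to $\mu$ modulo these roots is
longer than $\mu$, so it is not a weight of $V_\mu$.
\end{itemize}

Choose $\lambda\in\sigma^\vee\cap\Xi(T)$, fixed by $W_\tau$, with
$\sigma\cap\lambda^\perp=\tau$. Its stabilizer in $W$ is exactly
$W_\tau$. Let $\Delta\in c(V_\lambda)\subset A(G,\sigma)$ be the diagonal
matrix coefficient of the line of weight $\lambda$. By (B), $\lambda$
extends to a character of $L_\tau$. The weights of $V_\lambda$ are
non-negative on $\nu$, and $\pa\lambda\nu=0$, so
\[
\Delta(ulu')=\lambda(l)\quad,\quad
u\in U_L(\nu),\ l\in L_\tau,\ u'\in U_L(-\nu)\ .
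\]
Also $\Delta$ vanishes on the representatives of $W\setminus W_\tau$. By
the Bruhat decomposition, the set $G_\Delta=\{\Delta\neq0\}$ is the
inverse image of the big cell of $L$ for $\nu$.

The following lemma is modelled on the local structure theorems of
\cite{BLV} and \cite{Br}. It does not assume finite generation.

\begin{lem}\label{lem:local}
Let $N^+$, $G'$, $N^-$ be closed connected subgroups of $G$, normalized
by $T$, with $T\subset G'$. Suppose that:

{\em a)} multiplication $N^+\times G'\times N^-\to G_\Delta$ is an
isomorphism, and $N^+G'$ is a subgroup;

{\em b)} the image of $G'$ in $L$ is $L_\tau$, and
$N^\pm\subset U_G(\pm\nu)\cap P_G(\pm\gamma)$ for every generator
$\gamma$ of $\tau$.

Then
\[
A(G,\sigma)[1/\Delta]=k[N^+]\otimes A(G',\tau)\otimes k[N^-]\ .
\]
In particular, if $\sigma$ is realizable for $G$, then $\tau$ is
realizable for $G'$.
\end{lem}

\begin{proof}
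In the coordinates a), $\Delta$ is the character $\lambda$ of $G'$. As
$\lambda$ is orthogonal to $\tau$, it is a unit of $A(G',\tau)$. For any
$G$-module $V$ we have
$c(V)\subset k[N^+]\otimes c(V|_{G'})\otimes k[N^-]$. This gives the
inclusion $\subset$.

Let now $f$ belong to the right hand side, and let $\gamma$ be a
generator of $\tau$. We show that $v_\gamma(f)\geq0$. Put
$K=k(G\times G)$ and $\mathcal O=K[[t]]$, and let $a,b\in G(K)$ be the
two generic points. Then $v_\gamma(f)$ is the order of
$f(a\gamma(t)b)\in K((t))$. Write $a=qn$, with $q\in(N^+G')(K)$ and
$n\in N^-(K)$. By b), the point
\[
c=\gamma(t)^{-1}n\gamma(t)\,b
\]
lies in $G(\mathcal O)$. Its value at $t=0$ lies in $G_\Delta$, because
$b$ is generic and independent of $a$. So $c=c^+c'c^-$, with factors in
$N^+(\mathcal O)$, $G'(\mathcal O)$ and $N^-(\mathcal O)$. By b) again,
$\gamma(t)c^+\gamma(t)^{-1}\in N^+(\mathcal O)$. Since $N^+G'$ is a
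group, we can write $q\gamma(t)c^+\gamma(t)^{-1}=n^+g'$ with
$n^+\in N^+(\mathcal O)$ and $g'\in G'(\mathcal O)$. Therefore
\[
a\gamma(t)b=n^+\cdot\bigl(g'\gamma(t)c'\bigr)\cdot c^-\ .
\]
The elements of $A(G',\tau)$ take values in $\mathcal O$ at the middle
factor, so $v_\gamma(f)\geq0$.

The same inequality holds for the $W$-conjugates of the generators of
$\tau$. If $\gamma$ is any other generator of $\sigma$, then
$\pa{w\lambda}\gamma>0$ for all $w\in W$, and hence $v_\gamma(\Delta)>0$.
By Lemma \ref{lem:basic} i), $f\Delta^m\in A(G,\sigma)$ for large $m$.
\end{proof}

We shall apply the lemma in two situations.

\begin{itemize}
\item[(I)] If $G=R\rtimes L$, we may take $N^\pm=U_L(\pm\nu)$ and
$G'=R\rtimes L_\tau$. Condition b) follows from (A).

\item[(II)] Suppose that every weight of $T$ in the Lie algebra of $G$
which takes both signs on $\tau$ vanishes on $\nu$. Then we may take
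$N^\pm=U_G(\pm\nu)$ and $G'=Z_G(\nu)$. Condition b) is checked on Lie
algebras. For a), note that $R$ equals its own big cell. So the big
cell of $G$ is a union of cosets of $R$, and it maps onto the big cell
of $L$.
\end{itemize}

\begin{prop}\label{prop:ray}
A $W$-cone of dimension at most one is realizable for $G$.
\end{prop}

\begin{proof}
We have $A(G,\{0\})=k[G]$. If $\sigma$ is a ray, apply (II) with
$\tau=\sigma$ and $\lambda=0$, so that $\Delta=1$. As $\nu$ is central in
$G'$, the algebra $A(G',\sigma)$ is the non-negative part of a
$\Z$-grading of $k[G']$. Hence it is finitely generated.
\end{proof}

\subsection{Idempotents and unipotent invariants}

If $S$ is a monoid and $\gamma\in\sigma(S)$, the algebra $k[Se_\gamma]$
consists of the functions on $S$ which are right invariant under
$\gamma$. The next lemma describes such functions.

\begin{lem}\label{lem:invariants}
Let $\gamma\in\Xi_*(T)$ and $f\in k[G]$.

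{\em i)} If $f$ is right invariant under $\gamma(k^*)$, then
$v_\gamma(f)\geq0$ if and only if $f$ is right invariant under
$U_G(-\gamma)$.

{\em ii)} If $f$ is left invariant under $\gamma(k^*)$, then
$v_\gamma(f)\geq0$ if and only if $f$ is left invariant under
$U_G(\gamma)$.
\end{lem}

\begin{proof}
We prove i); the proof of ii) is symmetric. If $v_\gamma(f)\geq0$, then
$F(a,t,b)=f(a\gamma(t)b)$ is regular on $G\times\mathbb A^1\times G$.
For $u\in U_G(-\gamma)$ we have
\[
f(gu)=f(gu\gamma(t))=F\bigl(g,t,\gamma(t)^{-1}u\gamma(t)\bigr)\ .
\]
Letting $t\to0$, we get $f(gu)=F(g,0,1)=f(g)$.

Conversely, a general $b\in G$ is a product $pu$, with
$p\in P_G(\gamma)$ and $u\in U_G(-\gamma)$. Then
$f(a\gamma(t)b)=f(a\gamma(t)p\gamma(t)^{-1})$ is regular at $t=0$.
\end{proof}

Let $H$ be a connected unipotent group with an action of $k^*$ by
automorphisms, such that $\lim_{t\to0}t\cdot h=1$ for all $h\in H$. Let
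$V$ be a module for $H\rtimes k^*$ in which the weights of $k^*$ are
$\leq0$. Thus $k^*$ acts on the unipotent group $V\rtimes H$.

\begin{prop}\label{prop:hilbert}
Let $M$ be a connected reductive group, and let $\tau$ be a cone with
two generators $\gamma_1,\gamma_2$, both central in $M$. Let
$\chi_1,\chi_2$ be characters of $M$ with
$\pa{\chi_i}{\gamma_j}=n\delta_{ij}$, where $n>0$. Let $M$ act on
$V\rtimes H$ through the character $\beta=\chi_1-\chi_2$, and put
$G=(V\rtimes H)\rtimes M$. Then
\[
A(G,\tau)^{\gamma_1(k^*)\times\ker\chi_1}\cong k[V]^H\ ,
\]
where the first factor acts on the left and the second on the right.
\end{prop}

\begin{proof}
Write the elements of $G$ as $um$, with $u\in V\rtimes H$ and $m\in M$.
Since $M=\gamma_1(k^*)\ker\chi_1$, restriction to $V\rtimes H$ identifies
the invariants of $\gamma_1(k^*)\times\ker\chi_1$ in $k[G]$ with
$k[V\rtimes H]$. The inverse sends $F$ to
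\[
f(um)=F(\chi_1(m)^{-1}\cdot u)\ .
\]
We have $\gamma_2(k^*)\subset\ker\chi_1$, and
$U_G(\gamma_1)=U_G(-\gamma_2)=H$. By Lemmas \ref{lem:basic} and
\ref{lem:invariants}, $f$ lies in $A(G,\tau)$ if and only if it is
invariant under $H$ on both sides. This holds for $f$ if and only if it
holds for $F$. Finally, $k[V\rtimes H]^{H\times H}=k[V]^H$.
\end{proof}

\begin{nota}
Let $X=k^9$, with coordinatewise multiplication. A linear subspace
$Y\subset X$ acts on $X\oplus X$ by
\[
y\cdot(x,z)=(x,z+xy)\ .
\]
These are the actions introduced by Nagata (\cite{Na}). There is a
subspace $Y$ of dimension $3$ such that
\[
\mathcal N=k[X\oplus X]^Y
\]
is not finitely generated. This is due to Mukai over $\mathbb C$, and
to Totaro over any algebraically closed field (\cite{Mu};
\cite{To}, Theorems 0.1 and 2.1 of the arXiv version). We fix such a $Y$.

Given a bilinear map $b:E\times F\to Z$, we denote by $\mathcal H(b)$ the
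unipotent group $E\times F\times Z$ with multiplication
\[
(x,y,z)(x',y',z')=(x+x',\,y+y',\,z+z'+b(x',y))\ .
\]
For the product $X\times Y\to X$ this is the group
$R_0=(X\oplus X)\rtimes Y$. We let $k^*$ act on its components $x,y,z$
with weights $-1,1,0$. Proposition \ref{prop:hilbert} then applies to
$R_0$, with $k[V]^H=\mathcal N$.
\end{nota}

We need $\mathcal N$ in a second form. Put $E=k^2\oplus X$ and
$Z=X\oplus Y$, and define
\begin{equation}\label{eq:b}
b:E\times Y\to Z\quad,\quad b\bigl((c_1,c_2,x),y\bigr)=(xy,\,c_2y)\ .
\end{equation}

\begin{lem}\label{lem:additive}
Let the additive group act on $E\times E\times Y\times Y\times Z$ by
\begin{equation}\label{eq:action}
t\cdot(p,q,p',q',\zeta)=
\bigl(p,\ q+tp,\ p',\ q'+tp',\ \zeta+t(b(p,q')-b(q,p'))\bigr)\ .
\end{equation}
Its algebra of invariants $C$ is not finitely generated.
\end{lem}

\begin{proof}
Write $p=(p_1,p_2,p_X)$, $q=(q_1,q_2,q_X)$ and $\zeta=(\zeta_X,\zeta_Y)$.
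The determinant $\delta$ of the matrix
$g=\left(\begin{smallmatrix}p_1&p_2\\q_1&q_2\end{smallmatrix}\right)$ is
invariant. Where $\delta\neq0$, define $\xi,\xi',\theta\in X$ and
$\eta,\eta',\theta'\in Y$ by
\[
\begin{pmatrix}p_X\\q_X\end{pmatrix}=g\begin{pmatrix}\xi\\\xi'\end{pmatrix},
\quad
\begin{pmatrix}p'\\q'\end{pmatrix}=g\begin{pmatrix}\eta\\\eta'\end{pmatrix},
\quad
\theta=\frac{\zeta_X-\xi'\zeta_Y}{\delta},
\quad
\theta'=\frac{\zeta_Y}{\delta}\ .
\]
This identifies the open set $\{\delta\neq0\}$ with
$\GL(2)\times X^3\times Y^3$. We have
\[
b(p,q')-b(q,p')=\delta\,(\xi\eta'-\xi'\eta,\ -\eta)\ .
\]
So $t$ fixes $\xi,\xi',\eta,\eta'$, and acts on the other coordinates by
\[
g\mapsto\begin{pmatrix}1&0\\t&1\end{pmatrix}g\quad,\quad
\theta\mapsto\theta+t\xi\eta'\quad,\quad
\theta'\mapsto\theta'-t\eta\ .
\]
This action commutes with right multiplication of $g$ by $\GL(2)$. If
$C$ is finitely generated, so is $C'=C[1/\delta]^{\GL(2)}$, which is the
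algebra of invariant polynomials in $\xi,\xi',\eta,\eta',\theta,\theta'$.

Give these variables the degrees $0,1,2,1,0,1$ respectively. The
formulas for $\theta$ and $\theta'$ are homogeneous when $t$ has degree
$-1$, so $C'$ is non-negatively graded. Its part of degree zero is a
quotient of $C'$. It consists of the polynomials $F(\xi,\theta)$ with
$F(\xi,\theta+\xi y)=F(\xi,\theta)$ for all $y\in Y$. This is
$\mathcal N$, a contradiction.
\end{proof}

\subsection{Cones of dimension at least two}

\begin{teo}\label{teo:existence}
Let $L$ be a connected reductive group and $\sigma$ a $W$-cone. The
following conditions are equivalent:

{\em i)} $\sigma$ is realizable for every connected linear algebraic
group with reductive quotient $L$.

{\em ii)} $\sigma$ is realizable for every group $R\rtimes L$, where $R$
is connected, unipotent and of nilpotency class at most two.

{\em iii)} $\dim\sigma\leq1$.
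\end{teo}

\begin{proof}
Proposition \ref{prop:ray} gives iii) $\Rightarrow$ i), and i)
$\Rightarrow$ ii) is trivial. Suppose that ii) holds and that
$\dim\sigma\geq2$. Choose a face $\tau$ of $\sigma$ with two generators
$\gamma_1,\gamma_2$, and keep the notation of \S\ref{sub:local}. Thus
$\nu=\gamma_1+\gamma_2$. We obtain a contradiction in each of two cases.

\medskip
{\em First case: every root of $L_\tau$ vanishes on $\gamma_1$.}

Then $\gamma_1$ and $\gamma_2$ are central in $L_\tau$. Choose characters
$\chi_1,\chi_2$ of $M=L_\tau$ as in Proposition \ref{prop:hilbert}, and
let $\beta=\chi_1-\chi_2$. The bilinear map
\begin{gather*}
b_1:(V_{-\beta}\otimes X)\times(V_\beta\otimes Y)\longrightarrow
V_{-\beta}\otimes V_\beta\otimes X\ ,\\
b_1(v\otimes x,v'\otimes y)=v\otimes v'\otimes xy\ ,
\end{gather*}
is $L$-equivariant. Let $R=\mathcal H(b_1)$. By ii) and Lemma
\ref{lem:local}, in situation (I), $A(R\rtimes L_\tau,\tau)$ is finitely
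generated.

By (B), the line of weight $\pm\beta$ is a direct summand of the
$L_\tau$-module $V_{\pm\beta}$. The inclusions of these lines, and the
projections onto them, give homomorphisms
\[
R_0\rtimes L_\tau\longrightarrow R\rtimes L_\tau\longrightarrow
R_0\rtimes L_\tau
\]
whose composition is the identity. Here $L_\tau$ acts on $R_0$ through
$\beta$. By Lemma \ref{lem:basic} iii), $A(R_0\rtimes L_\tau,\tau)$ is a
quotient of $A(R\rtimes L_\tau,\tau)$. By Proposition
\ref{prop:hilbert}, $\mathcal N$ is then finitely generated, which is
false.

\medskip
{\em Second case: some root $\alpha$ of $L_\tau$ is positive on
$\gamma=\gamma_1$.}

The reflection $s_\alpha$ stabilizes $\tau$ and moves $\gamma_1$. So
$s_\alpha\gamma_1=\gamma_2$, and $\alpha^\vee$ is proportional to
$\gamma_1-\gamma_2$. This argument applies to any root of $L_\tau$ which
is non-zero on $\gamma_1$. Hence the roots of $L_\tau$ other than
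$\pm\alpha$ vanish on $\gamma_1$, $\gamma_2$ and $\alpha^\vee$. Let
$\SL(2)\to L_\tau$ be the homomorphism associated with $\alpha$, and let
$U_{-\alpha}=U_{L_\tau}(-\gamma)$ be the image of the lower unitriangular
matrices.

\smallskip
{\em Construction of the group.} There is an $L$-module $V$, whose
non-zero weights are roots, such that the fixed space $V^\nu$ of $\nu$
decomposes under $\SL(2)$ as
\begin{equation}\label{eq:module}
V^\nu=(k^2\otimes k^2)\oplus V'\quad,\quad V'\mbox{ trivial}\ .
\end{equation}
Indeed, take the indecomposable tilting module with extremal weight
$\alpha$, and add a trivial module $k$. (In characteristic zero this is
$V_\alpha\oplus k$.) Its non-zero weights are roots, because the roots
together with $0$ form a saturated set. Restriction to a Levi subgroup
preserves tilting modules (\cite[II.4.24 and II.E]{Ja}), so $V$ and its
direct summand $V^\nu$ are tilting modules for $\SL(2)$. The weights of
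$\alpha^\vee$ in $V^\nu$ are $2$, $0$ and $-2$, and $2$ occurs once. The
tilting module $k^2\otimes k^2$ is indecomposable in characteristic $2$,
and otherwise it is the sum of an indecomposable module and $k$. This
gives \eqref{eq:module}.

With $b$ as in \eqref{eq:b}, define
\[
b_2:(V\otimes E)\times(V^*\otimes Y)\to Z\quad,\quad
b_2(v\otimes e,v^*\otimes y)=v^*(v)\,b(e,y)\ ,
\]
and let $G=\mathcal H(b_2)\rtimes L$. The non-zero weights of the Lie
algebra of $G$ are roots of $L$. By (A) we are in situation (II), with
$G'=R'\rtimes L_\tau$, where $R'$ is the subgroup of $\mathcal H(b_2)$
obtained by replacing $V$ with $V^\nu$. By ii) and Lemma
\ref{lem:local}, $A(G',\tau)$ is finitely generated.

\smallskip
{\em Passage to invariants.} Put $R^-=U_{R'}(-\gamma)$ and
\[
B=k[R'/R^-]^{U_{-\alpha}}\ ,
\]
where $U_{-\alpha}$ acts by conjugation. We claim that $B$ is finitely
generated.

Let $\chi$ be a character of $L_\tau$ with $d=\pa\chi\gamma>0$. Let $B_0$
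be the algebra of elements of $A(G',\tau)$ which are left invariant under
$\ker\chi$ and right invariant under $\gamma(k^*)$. It is finitely
generated. We have $v_{\gamma_1}=v_{\gamma_2}$ on $k[G']$, and
$U_{G'}(-\gamma)=R^-U_{-\alpha}$. By Lemma \ref{lem:invariants}, $B_0$
consists of all $f\in k[G']$ which are left invariant under $\ker\chi$
and right invariant under $\gamma(k^*)$, $R^-$ and $U_{-\alpha}$.

Since $G'=(\ker\chi)\,R'\,\gamma(k^*)$ and $U_{-\alpha}\subset\ker\chi$,
restriction to $R'$ embeds $B_0$ in $B$. Conjugation by $\gamma$ grades
$B$. If $F\in B$ satisfies $F(\gamma(t)u\gamma(t)^{-1})=t^{jd}F(u)$, then
\[
f(lu)=\chi(l)^jF(u)\quad,\quad l\in L_\tau,\ u\in R'\ ,
\]
is an element of $B_0$ restricting to $F$. So $B_0$ contains the $d$-th
power of every homogeneous element of $B$, and $B$ is integral over
$B_0$. The extension of fraction fields is finite, since both lie in
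$k(R')$. Hence $B$ is a finite $B_0$-module, and the claim follows.

\smallskip
{\em Computation of $B$.} Identify $k^2\otimes k^2$ with its dual by
means of the symplectic form on each factor. An element of $R'$ has
components
\[
x_{ij}\in E\ ,\quad y_{ij}\in Y\quad(i,j=1,2)\ ,\quad z\in Z\ ,
\]
and further components coming from $V'$, on which $\gamma$ and $\SL(2)$
act trivially. The components with index $11$ have positive weight for
$\gamma$, those with index $22$ have negative weight, and the others have
weight zero. Apart from the terms coming from $V'$,
\[
b_2(x,y)=b(x_{11},y_{22})-b(x_{12},y_{21})-b(x_{21},y_{12})
+b(x_{22},y_{11})\ .
\]

The elements of $R^-$ have only two non-zero components, $x'_{22}$ and
$y'_{22}$. Right multiplication by such an element translates $x_{22}$
and $y_{22}$, and adds $b(x'_{22},y_{11})$ to $z$. So $R'/R^-$ is an
affine space. As coordinates on it we take
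\begin{gather*}
p=x_{11}\ ,\quad q=x_{12}\ ,\quad p'=y_{11}\ ,\quad q'=y_{12}\ ,\\
\zeta=z-b(x_{22},y_{11})+b(x_{21},y_{12})\ ,
\end{gather*}
together with $x_{21}-x_{12}$, $y_{21}-y_{12}$ and the components coming
from $V'$.

The element of $U_{-\alpha}$ with parameter $t$ fixes $z$ and $x_{11}$,
and acts by
\begin{gather*}
x_{12}\mapsto x_{12}+tx_{11}\quad,\quad x_{21}\mapsto x_{21}+tx_{11}\ ,\\
x_{22}\mapsto x_{22}+t(x_{12}+x_{21})+t^2x_{11}\ .
\end{gather*}
The same formulas hold for the $y_{ij}$. Substituting, we find that
$\zeta$ changes by
\[
t\bigl(b(x_{11},y_{12})-b(x_{12},y_{11})\bigr)\ .
\]
Thus the action on $(p,q,p',q',\zeta)$ is \eqref{eq:action}, and the
remaining coordinates are fixed. So $B$ is a polynomial ring over $C$.
This contradicts Lemma \ref{lem:additive}.
\end{proof}

\section{Some consequences}

A cone which is not realizable is still the cone of many monoids. What
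fails is the existence of a largest one.

\begin{prop}\label{prop:union}
For every $W$-cone $\sigma$, the algebra $A(G,\sigma)$ is the directed
union of the algebras $k[S]$, where $S$ runs over the normal monoids with
unit group $G$ and cone $\sigma$. There is a largest such algebra if and
only if $\sigma$ is realizable.
\end{prop}

\begin{proof}
Let $\chi$ be as in Lemma \ref{lem:basic}. Choose a closed immersion
$G\subset\GL(V_1)$, and $m$ such that the weights of $V_1\otimes\chi^m$
are positive on $\sigma\setminus\{0\}$. Let $V$ be any $G$-module with
weights in $\sigma^\vee$ which contains $V_1\otimes\chi^m$. The algebra
$B_V$ generated by $c(V)$ and $A(L,\sigma)$ is finitely generated and
$(G\times G)$-stable, and $B_V[1/\chi]=k[G]$. Its normalization is
therefore the algebra of a normal monoid $S_V$. We have
\[
A(L,\sigma)\subset k[S_V]\subset A(G,\sigma)\ ,
\]
so the cone of $S_V$ is $\sigma$. Any finite subset of $A(G,\sigma)$ lies
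in some $k[S_V]$, and both assertions follow.
\end{proof}

Next we show that the hypothesis of Theorem \ref{teo:classification} is
needed as soon as $G$ is not reductive. If $G$ has no non-trivial
character, then $G$ is the only monoid with unit group $G$, so we exclude
this case.

\begin{cor}\label{cor:reductive}
Suppose that $G$ has a non-trivial character. The following conditions
are equivalent:

{\em i)} $G$ is reductive.

{\em ii)} Every normal monoid with unit group $G$ is regular in
codimension one.

{\em iii)} Every normal monoid with unit group $G$ is determined by its
cone.
\end{cor}

\begin{proof}
We have seen that i) $\Rightarrow$ ii) $\Rightarrow$ iii). Suppose that
$\dim L<\dim G$. Let $\sigma$ be the ray spanned by a non-trivial central
one parameter subgroup $\gamma$ of $L$. In the preceding proof take
$V=V_1\otimes\chi^m$. The functions in $c(V)$ vanish on the orbit
$Ge_\gamma G\subset S_V$. So this orbit maps with finite fibres to
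$S(L,\sigma)\setminus L$, and it has codimension at least two in $S_V$.
It contains all the idempotents other than $1$, whereas
$S_V\setminus G$ is the divisor of zeros of $\chi$. Thus $S_V$ is not
regular in codimension one. It differs from the monoid $S(G,\sigma)$,
which exists by Proposition \ref{prop:ray} and has the same cone.
\end{proof}

For a single group, almost all cones may fail at once.

\begin{cor}
There is a group $G$ with reductive quotient $\GL(2)$ for which the only
realizable cones are $\{0\}$ and the two central rays. For this group, no
normal monoid with a zero satisfies the extension principle, although
normal monoids with a zero exist.
\end{cor}

\begin{proof}
For $L=\GL(2)$, every $W$-cone of dimension two falls under the second
case of the proof of Theorem \ref{teo:existence}, with $L_\tau=L$. The
group constructed there does not depend on the cone. A zero is an
idempotent fixed by $T$, so a monoid with zero has a cone of dimension
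two. By Theorem \ref{teo:extension}, it does not satisfy the extension
principle.

Conversely, let $\sigma$ have dimension two, and consider $S_V$ with
$V=V_1\otimes\chi^m$, as in Proposition \ref{prop:union}. If $\gamma$ is
interior to $\sigma$, the generators of $B_V$ are constant on
$Ge_\gamma G$. This orbit is then a point, and $e_\gamma$ is a zero.
\end{proof}

Finally, realizability cannot be read from the weights of $G$.

\begin{cor}\label{cor:hilbert}
There are two connected solvable groups $G_1$ and $G_2$ of dimension
$23$, with the same maximal torus $T=(k^*)^2$, such that:

{\em i)} their Lie algebras are isomorphic as $T$-modules;

{\em ii)} every $W$-cone is realizable for $G_1$;

{\em iii)} the positive quadrant is not realizable for $G_2$.
\end{cor}

\begin{proof}
Let $(s,s')\in T$ act on $R_0$ through $s/s'$, and put
$G_2=R_0\rtimes T$. Then iii) follows from Proposition
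\ref{prop:hilbert}.

Let $V$ be the Lie algebra of $R_0$, regarded as a vector group, and put
$G_1=V\rtimes T$. Choose a basis of $V$ consisting of weight vectors,
with weights $\beta_i$ and coordinates $x_i$. The algebra
$A(G_1,\sigma)$ is stable under right translation by $T$, and under the
automorphisms of $G_1$ which rescale the $x_i$. So it is spanned by the
monomials $\mu\prod x_i^{a_i}$ that it contains, where $\mu\in\Xi(T)$.
We have
\[
v_\gamma\Bigl(\mu\prod x_i^{a_i}\Bigr)=
\pa\mu\gamma+\sum a_i\min\{0,\pa{\beta_i}\gamma\}\ .
\]
By Lemma \ref{lem:basic} i) and Gordan's lemma, $A(G_1,\sigma)$ is
finitely generated.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Br} M. Brion, {\em Local structure of algebraic monoids.}
Mosc. Math. J. 8 (2008), 647--666.

\bibitem{BLV} M. Brion, D. Luna and T. Vust, {\em Espaces homog\`enes
sph\'eriques.} Invent. Math. 84 (1986), 617--632.

\bibitem{CGP} B. Conrad, O. Gabber and G. Prasad, {\em Pseudo-reductive
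Groups.} 2nd ed., Cambridge Univ. Press, 2015.

\bibitem{Do} S. Doty, {\em Representation theory of reductive normal
algebraic monoids.} Trans. Amer. Math. Soc. 351 (1999), 2539--2551.

\bibitem{Ja} J.C. Jantzen, {\em Representations of Algebraic Groups.}
2nd ed., Amer. Math. Soc., 2003.

\bibitem{Mu} S. Mukai, {\em Counterexample to Hilbert's fourteenth
problem for the 3-dimensional additive group.} RIMS preprint 1343, 2001.

\bibitem{Na} M. Nagata, {\em On the fourteenth problem of Hilbert.} Proc.
Internat. Congress Math. 1958, Cambridge Univ. Press, 1960, 459--462.

\bibitem{Pe} G. Pezzini, {\em The Knop-Luna-Vust theory of spherical
embeddings, extended to non-reductive groups.} arXiv:2607.07412.

\bibitem{Pu} M.S. Putcha, {\em Linear Algebraic Monoids.} London Math.
Soc. Lecture Note Series 133, Cambridge Univ. Press, 1988.

\bibitem{Re1} L. Renner, {\em Classification of semisimple algebraic
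monoids.} Trans. Amer. Math. Soc. 292 (1985), 193--223.

\bibitem{Re2} L. Renner, {\em Regular algebraic monoids.} Semigroup
Forum 63 (2001), 107--113.

\bibitem{Re3} L. Renner, {\em Linear Algebraic Monoids.} Encyclopaedia
Math. Sci. 134, Springer, 2005.

\bibitem{Ri1} A. Rittatore, {\em Algebraic monoids and group
embeddings.} Transform. Groups 3 (1998), 375--396.

\bibitem{Ri2} A. Rittatore, {\em Algebraic monoids with affine unit group
are affine.} Transform. Groups 12 (2007), 601--605.

\bibitem{To} B. Totaro, {\em Hilbert's fourteenth problem over finite
fields, and a conjecture on the cone of curves.} Compos. Math. 144
(2008), 1176--1198; arXiv:0808.0695.

\bibitem{Vi} E.B. Vinberg, {\em On reductive algebraic semigroups.} Amer.
Math. Soc. Transl. Ser. 2, 169 (1995), 145--182.

\bibitem{Za} Yu. Zaitseva, {\em Affine monoids of corank one.}
arXiv:2312.08316.

\end{thebibliography}

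\end{document}
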